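\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}

\title{A twofold binary $q$-analog of the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

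\begin{document}
\begin{abstract}
We construct a set of $762$ planes of $\PG(6,2)$ such that every line lies in exactly two of them, i.e.\ a simple $2$-$(7,3,2)_2$ design. Up to supplementary designs, $\lambda=2$ was the last open index of a $2$-$(7,3,\lambda)_2$ design apart from $\lambda=1$, the binary $q$-analog of the Fano plane itself. So these designs exist for all $2\le\lambda\le29$. The construction is explicit and needs no computer. It rests on a parallelism of $\PG(3,2)$ which is linear on every plane through a fixed point. For general $q$ we show that a $2$-$(7,3,\lambda)_q$ design exists for every $\lambda\ge q^2$ if repeated blocks are allowed.

\medskip\noindent\textbf{Keywords:} $q$-analog of the Fano plane, subspace design, parallelism, rank metric code, Klein quadric.

\noindent\textbf{MSC classification (2020):} Primary 51E20, secondary 05B05, 05B25, 51E23.
\end{abstract}
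\maketitle

\section{Introduction}

A \emph{$2$-$(7,3,\lambda)_q$ design} is a set $\D$ of $3$-subspaces (\emph{blocks}) of $V=\F_q^7$ which covers every $2$-subspace exactly $\lambda$ times. If $\D$ is allowed to be a multiset we speak of a \emph{multidesign}, and we call a design \emph{simple} to stress that no block is repeated. The divisibility conditions hold for every \emph{index} $\lambda$. A design of index $1$ is a \emph{$q$-analog of the Fano plane}. It would be the smallest nontrivial $q$-Steiner system which is not a spread, and no prime power $q$ is known for which the existence question is decided. For $q$-Steiner systems in larger dimensions see \cite{BEOVW16,KSS25,STS26}.

Most of the work on this question concerns $q=2$. A design of index $1$ would have $381$ blocks, whereas the largest known packing has $333$ \cite{HKKW19}, and it would have at most two automorphisms \cite{BKN16,KKW18}. A series of papers restricts its derived designs by bounding the number of so-called $\alpha$-points \cite{Tho96,HS16,Kie22}. Kurz \cite{Kur26} showed that there are at most $42$ of them, and this was lowered to $22$ in \cite{Alpha26}.

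The complementary approach is to construct designs of small index. Thomas \cite{Tho87} found a $2$-$(7,3,7)_2$ design, and Suzuki \cite{Suz92} obtained the index $q^2+q+1$ for every $q$. Computer searches with prescribed automorphism groups, see \cite{MMY95,BKL05} and the tables of the survey \cite{BKW18}, have produced $2$-$(7,3,\lambda)_2$ designs for all $3\le\lambda\le15$. Every line of $\PG(6,2)$ lies in $31$ planes, so passing to the supplementary design replaces $\lambda$ by $31-\lambda$. This leaves the two cases $\lambda=1$ and $\lambda=2$. To our knowledge both have remained open. We settle the second one. The case $\lambda=1$ is not decided here.

\smallskip\noindent\textbf{General $q$.} There is a $2$-$(7,3,q^2)_q$ multidesign with only one repeated block (Proposition~\ref{prop:q2}), and for $q\ge3$ there is a multidesign of every index $\lambda\ge q^2$ (Theorem~\ref{thm:general}).

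\smallskip\noindent\textbf{The binary case $q=2$.}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item A simple $2$-$(7,3,2)_2$ design exists (Theorem~\ref{thm:main}). The construction halves the index $q^2=4$ of Proposition~\ref{prop:q2}. We fix a plane $W$ and label the seven spreads of a parallelism of $V/W$ by the points of $W$. This can be done in such a way that the labelling is linear on all seven planes through a point $s_0$ (Section~\ref{sec:par}). Over each of these planes, the blocks can then be described by ternary quadratic forms. A suitable set of four forms gives a multidesign of index $2$ in which only $W$ is repeated (Section~\ref{sec:blocks}). Switching the two classes of generators of one Klein quadric removes the repetition (Section~\ref{sec:simple}).
\item Consequently, simple $2$-$(7,3,\lambda)_2$ designs exist for all $2\le\lambda\le29$, and the $q$-analog of the Fano plane and its supplementary design are the only undecided cases (Corollary~\ref{cor:spectrum}).
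\end{enumerate}

Several of our tools have a history in subspace coding. Lifted rank metric codes are combined with parallelisms by Etzion and Silberstein \cite{ES13} for packings and by Etzion \cite{Etz14} for coverings. Exchanging codewords of a lifted Gabidulin code for other planes is the method of \cite{HKK15,HK16}, and the two classes of generators of a hyperbolic quadric form a standard subspace trade, see \cite{Kro17}. The parallelisms of $\PG(3,2)$ are classical \cite{Con10}. What we add is the use of the linearity property in (i) together with the choice of the quadratic forms.

We begin with general $q$ in Section~\ref{sec:general}. Sections~\ref{sec:par}--\ref{sec:simple} prove Theorem~\ref{thm:main}. From Section~\ref{sec:general} they need only Lemmas~\ref{lem:mrd} and \ref{lem:label}. Open problems are collected in Section~\ref{sec:open}, and Appendix~\ref{app:blocks} gives closed formulas for the blocks.

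\section{\texorpdfstring{Results for general $q$}{Results for general q}}\label{sec:general}

\subsection{Rank metric codes and parallelisms}
Dimensions are vector space dimensions. So points, lines, planes and solids have dimension $1$, $2$, $3$ and $4$, and two subspaces are \emph{disjoint} if they meet in $0$.

\begin{lemma}[{\cite{Del78,Gab85}}]\label{lem:mrd}
Let $U=X\oplus Y$ with $\dim X=3$ and $\dim Y=m\ge3$. Identify $Y$ with $\F_{q^m}$ and $X$ with an $\F_q$-subspace of $\F_{q^m}$, and let
\[
M=\{x\mapsto ax+bx^q: a,b\in\F_{q^m}\}\le\Hom(X,Y).
\]
The graphs of the maps in $M$, or in any coset of $M$, are $q^{2m}$ planes disjoint from $Y$, and every line of $U$ disjoint from $Y$ lies in exactly one of them.
\end{lemma}
\begin{proof}
A line disjoint from $Y$ is the graph of a linear map $Z\to Y$ for a line $Z\le X$. A nonzero polynomial $ax+bx^q$ has at most $q$ roots, so it does not vanish on $Z$. Hence the restriction $M\to\Hom(Z,Y)$ is injective, and both spaces have $q^{2m}$ elements.
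\end{proof}

We call such a set of planes a \emph{Gabidulin family on $(U,Y)$}. A \emph{spread} of $\PG(3,q)$ is a set of lines which partitions the points, and a \emph{parallelism} is a partition of the set of all lines into $q^2+q+1$ spreads. Parallelisms of $\PG(3,q)$ exist for every $q$ \cite{Den72,Beu74}.

We fix a decomposition $V=\bar V\oplus W$ with $\dim\bar V=4$ and $\dim W=3$. For a subspace $X\le V$ let $\bar X$ be its projection to $\bar V$. We say that $X$ \emph{lies over} $\bar X$.

\begin{definition}\label{def:label}
A \emph{labelling} is a map $L\mapsto w(L)$ from the lines of $\bar V$ to the points of $W$ such that the preimage of every point is a spread of $\bar V$. Given a labelling, let $\B(L)$ be the set of planes $B$ over $L$ with $B\cap W=w(L)$.
\end{definition}

So a labelling is a parallelism together with a bijection from its spreads to the points of $W$. The $q^4$ planes of $\B(L)$ correspond to the linear maps $f:L\to W/w(L)$, where $f$ stands for the plane $\{(s,x):s\in L,\ x\in f(s)\}$.

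\begin{lemma}\label{lem:label}
Fix a labelling, and let $\ell$ be a line of $V$.
\begin{enumerate}[label=(\alph*)]
\item If $\ell\cap W=0$, then $\ell$ lies in exactly one plane of $\bigcup_L\B(L)$, namely in $\ell+w(\bar\ell)\in\B(\bar\ell)$.
\item If $\ell\cap W$ is a point, then there is exactly one line $L$ of $\bar V$ with $\bar\ell\le L$ and $w(L)=\ell\cap W$. The planes of $\bigcup_{L'}\B(L')$ through $\ell$ belong to $\B(L)$. They correspond to the $q^2$ maps $f$ in a coset of $\{f:f(\bar\ell)=0\}$.
\item If $\ell\le W$, then $\ell$ lies in no plane of $\bigcup_L\B(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A plane of $\B(L)$ through $\ell$ satisfies $\bar\ell\le L$ and $\ell\cap W\le w(L)$. This gives (a) and (c). In (b), $\bar\ell$ is a point, and it lies on exactly one line of the spread with label $\ell\cap W$. The plane given by $f$ contains $\ell=\langle(s,x)\rangle+w(L)$ iff $f(s)=x+w(L)$.
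\end{proof}

\subsection{\texorpdfstring{Multidesigns of index at least $q^2$}{Multidesigns of index at least q2}}

\begin{proposition}\label{prop:q2}
Fix a labelling. The following planes form a $2$-$(7,3,q^2)_q$ multidesign:
\begin{enumerate}[label=(\roman*)]
\item for every plane $\pi$ of $\bar V$, the planes of any $q-1$ Gabidulin families on $(\pi\oplus W,W)$;
\item the planes of $\B(L)$ for all lines $L$ of $\bar V$;
\item the plane $W$, taken $q^2$ times.
\end{enumerate}
The families in \textup{(i)} can be chosen such that $W$ is the only repeated block.
\end{proposition}
\begin{proof}
If $\ell\cap W=0$, then $\bar\ell$ lies in $q+1$ planes $\pi$. So $\ell$ lies in $(q+1)(q-1)$ blocks of type (i), and in one block of type (ii). A line meeting $W$ in a point lies in $q^2$ blocks of type (ii), and a line of $W$ in the $q^2$ copies of $W$. For the last statement use $q-1$ distinct cosets of $M$ for each $\pi$.
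\end{proof}

To raise the index by $1$ we add a covering and remove its excess. The excess will consist of the planes of a solid, and the next lemma provides $q^2$ solids whose planes can all be placed among the blocks of type (i).

\begin{lemma}\label{lem:solids}
Let $q\ge3$. There is a $2$-dimensional space $\T$ of linear maps $\bar V\to W$ such that, for every plane $\pi$ of $\bar V$, the graphs of the $q^2$ maps $t|_\pi$, $t\in\T$, are distinct and belong to a common Gabidulin family on $(\pi\oplus W,W)$.
\end{lemma}
\begin{proof}
Write $\bar V=\F_{q^2}\times\F_q^2$ and $W=\F_{q^2}\times\F_q$, choose $\theta\in\F_{q^2}\setminus\F_q$, and let $\T$ consist of the maps
\[
t_{\mu,\nu}(e,y_0,y_1)=\bigl((\mu+\nu\theta)e,\ \mu y_0+\nu y_1\bigr),\qquad \mu,\nu\in\F_q .
\]
A nonzero map in $\T$ is surjective, so it does not vanish on $\pi$. It remains to show that, up to isomorphisms of the source and of the target, $\T|_\pi$ is a subspace of $M=\{x\mapsto ax+bx^q:a,b\in\F_{q^3}\}$.

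\emph{Case $0\times\F_q^2\le\pi$.} Then $\pi=\langle e\rangle\times\F_q^2$. For suitable bases $v_1,v_2,v_3$ of $\pi$ and $w_1,w_2,w_3$ of $W$, the map $t_{\mu,\nu}$ sends $v_1,v_2,v_3$ to $\mu w_1+\nu w_2$, $\mu w_3$, $\nu w_3$. The alternating map $\delta(c,x)=cx^q-c^qx$ on $\F_{q^3}$ vanishes only on linearly dependent pairs. Every element of $\bigwedge^2\F_q^3$ is decomposable, so $\delta$ induces an isomorphism $\bigwedge^2\F_{q^3}\to\F_{q^3}$ of $\F_q$-spaces. Let $\gamma\in\F_{q^3}\setminus\F_q$. The maps $\delta(\mu+\nu\gamma,\cdot)\in M$ have the required form with respect to the bases $\gamma^2,\gamma,-1$ and $\delta(1,\gamma^2),\delta(\gamma,\gamma^2),\delta(1,\gamma)$.

\emph{Case $\pi\cap(0\times\F_q^2)$ is a point.} Then $t_{\mu,\nu}|_\pi$ has a block triangular matrix. Its determinant is the product of a nonzero linear form in $(\mu,\nu)$ and the irreducible quadratic form $(\mu+\nu\theta)^{q+1}$. All pencils of $3\times3$ matrices with a determinant of this type are equivalent. Indeed, $\PGL(2,q)$ is transitive on the pairs of a point of $\PG(1,q)$ and an element of $\F_{q^2}\setminus\F_q$, and a matrix with squarefree characteristic polynomial is determined by it up to similarity. So it suffices to find one such pencil in $M$.

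Let $c\in\F_q\setminus\{0,1\}$. Some element of $\F_{q^2}\setminus\F_q$ has norm $c$, and a translate $g$ of its minimal polynomial satisfies $g(c+1)=c$. For $f(X)=Xg(X)$ we get $f(c)-f(1)=(c-1)(g(c+1)-c)=0$. So $f$ omits some value $d\in\F_q$, and the cubic $f-d$ is irreducible. With $\Nm$ denoting the norm from $\F_{q^3}$ to $\F_q$, write $f(X)-d=\Nm(X+a)$ and $d=\Nm(b)$. The map $x\mapsto(X+a)x+bx^q$ has determinant $\Nm(X+a)+\Nm(b)=Xg(X)$. Hence the identity and $x\mapsto ax+bx^q$ span a pencil of the required type.
\end{proof}

\begin{theorem}\label{thm:general}
Let $q\ge3$. A $2$-$(7,3,\lambda)_q$ multidesign exists for every $\lambda\ge q^2$.
\end{theorem}
\begin{proof}
For a solid $S$ we use the following covering, cf.\ \cite{Etz14}. Assign the spreads of a parallelism of $S$ bijectively to the $q^2+q+1$ five-dimensional subspaces $F>S$. Let $\C_S$ consist of a Gabidulin family on $(V,S)$ and, for every $F$, of all planes of $F$ meeting $S$ in a line of the spread assigned to $F$. A line not in $S$ lies in exactly one plane of $\C_S$, and a line of $S$ lies in $q^2$ of them. A line of $S$ also lies in $q+1$ planes of $S$. So if a multidesign contains every plane of $S$ at least $q-1$ times, then adding $\C_S$ and removing $q-1$ copies of every plane of $S$ raises the index by $1$.

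Write $\lambda=kq^2+j$ with $k\ge1$ and $0\le j<q^2$. In Proposition~\ref{prop:q2}(i) take, for every $\pi$, $q-1$ copies of the family of Lemma~\ref{lem:solids}. The graphs of the maps in $\T$ are $q^2$ solids, no two of which share a plane, and each of their planes occurs $q-1$ times as a block. Take $k$ copies of this multidesign and apply the above operation to $j$ of these solids.
\end{proof}

For $q=2$, Corollary~\ref{cor:spectrum} gives the stronger statement with $\lambda\ge2$.

\section{\texorpdfstring{The binary case: a parallelism of $\PG(3,2)$}{The binary case: a parallelism of PG(3,2)}}\label{sec:par}

For the rest of the paper $q=2$, and we identify points with nonzero vectors. Let $K=\F_8=\F_2(\zeta)$ with $\zeta^3=\zeta+1$, so that
\[
1+\zeta=\zeta^3,\qquad 1+\zeta^2=\zeta^6,\qquad 1+\zeta^4=\zeta^5 .
\]
The trace $\Tr:K\to\F_2$ vanishes on $0,\zeta,\zeta^2,\zeta^4$ and equals $1$ on $1,\zeta^3,\zeta^5,\zeta^6$. The seven lines of $K$ are
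\[
U_a=\{u\in K:\Tr(au)=0\},\qquad a\in K^*.
\]
We take
\[
\bar V=\F_2\times K,\qquad W=K,\qquad s_0=(1,0)\in\bar V,\qquad S=\langle s_0\rangle\oplus W .
\]
For $\sigma\in K^*$ define the injective linear map
\[
p_\sigma:K\to\bar V,\qquad p_\sigma(u)=\Bigl(\Tr u,\ \frac{u+\Tr u}{\sigma}\Bigr).
\]
Its image is $\pi_\sigma=\{(t,y):\Tr(\sigma y)=0\}$. So the $\pi_\sigma$ are the seven planes of $\bar V$ through $s_0=p_\sigma(1)$. The lines of $\pi_\sigma$ are
\[
L(\sigma,a)=p_\sigma(U_a),\qquad a\in K^* .
\]

\begin{lemma}\label{lem:par}
\begin{enumerate}[label=(\alph*)]
\item If $\Tr a=0$, then $L(\sigma,a)=\langle s_0,(0,a/\sigma)\rangle$. Every line of $\bar V$ not through $s_0$ equals $L(\sigma,a)$ for exactly one pair $(\sigma,a)$, and this pair has $\Tr a=1$.
\item The rule $w(L(\sigma,a))=a/\sigma$ defines a labelling.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\Tr a=0$, then $U_a=\langle1,a\rangle$ and $p_\sigma(a)=(0,a/\sigma)$. If $\Tr a=1$, then $1\notin U_a$, so $s_0\notin L(\sigma,a)$. A line not through $s_0$ lies in exactly one plane through $s_0$.

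(b) By (a), the rule is well defined. For $z\in K^*$, the map $(t,y)\mapsto(t,zy)$ sends $L(\sigma,a)$ to $L(\sigma/z,a)$, so it multiplies all labels by $z$. Hence it is enough to check that the lines $L(\sigma,\sigma)$, which are the lines with label $1$, form a spread. Their points are
\begin{center}
\begin{tabular}{@{}ll@{}}
$\sigma=\zeta,\zeta^2,\zeta^4$: & $(1,0),\ (0,1),\ (1,1)$,\\
$\sigma=1$: & $(0,\zeta),\ (0,\zeta^2),\ (0,\zeta^4)$,\\
$\sigma=\zeta^3$: & $(0,\zeta^5),\ (1,\zeta),\ (1,\zeta^6)$,\\
$\sigma=\zeta^6$: & $(0,\zeta^3),\ (1,\zeta^2),\ (1,\zeta^5)$,\\
$\sigma=\zeta^5$: & $(0,\zeta^6),\ (1,\zeta^4),\ (1,\zeta^3)$,
\end{tabular}
\end{center}
and each of the $15$ points of $\bar V$ occurs once.
\end{proof}

From now on $\B(L)$ refers to this labelling. On each plane $\pi_\sigma$ the label $a/\sigma$ is a linear function of the line coordinate $a$. This is the property which makes the second half of the following definition possible.

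\begin{definition}\label{def:profile}
Let $\ell=\{(s,f(s)):s\in L\}$ be a line disjoint from $W$ which lies over $L=L(\sigma,a)$. Its \emph{$\sigma$-profile} is the function
\[
\varphi:U_a\setminus\{0\}\to\F_2,\qquad \varphi(u)=\Tr\bigl(\sigma u\,f(p_\sigma(u))\bigr).
\]
Since $\Tr(\sigma u\,w(L))=\Tr(au)=0$ for $u\in U_a$, the profile depends only on the plane $\ell+w(L)\in\B(L)$, and we also call it the $\sigma$-profile of this plane.
\end{definition}

\section{Quadratic forms and a design with one repeated block}\label{sec:blocks}

The quadratic forms on the $\F_2$-space $K$ form a space of dimension $6$. They are exactly the functions $K\to\F_2$ which vanish at $0$ and take the value $1$ an even number of times. We write a form as the list of its values at $1,\zeta,\dots,\zeta^6$. Let $\C$ be the set of the four forms
\begin{equation}\label{eq:C}
Q_{i,j}=(i,\ i+j+1,\ j,\ i,\ j,\ j+1,\ i),\qquad i,j\in\F_2 .
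\end{equation}
Table~\ref{tab:forms} lists their restrictions to the seven lines of $K$, and it defines a subset $A_a\subseteq U_a\setminus\{0\}$ and a constant $\varepsilon_a\in\F_2$ for every $a\in K^*$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}l|l|l|l|c@{}}
$a$ & $U_a\setminus\{0\}$ & values of $Q_{i,j}$ & $A_a$ & $\varepsilon_a$\\\hline
$1$ & $\zeta,\ \zeta^2,\ \zeta^4$ & $i+j+1,\ j,\ j$ & $\{\zeta^2,\zeta^4\}$ & $0$\\
$\zeta$ & $1,\ \zeta,\ \zeta^3$ & $i,\ i+j+1,\ i$ & $\{1,\zeta^3\}$ & $0$\\
$\zeta^2$ & $1,\ \zeta^2,\ \zeta^6$ & $i,\ j,\ i$ & $\{1,\zeta^6\}$ & $0$\\
$\zeta^3$ & $\zeta,\ \zeta^5,\ \zeta^6$ & $i+j+1,\ j+1,\ i$ & $\{\zeta,\zeta^5,\zeta^6\}$ & $0$\\
$\zeta^4$ & $1,\ \zeta^4,\ \zeta^5$ & $i,\ j,\ j+1$ & $\{\zeta^4,\zeta^5\}$ & $1$\\
$\zeta^5$ & $\zeta^3,\ \zeta^4,\ \zeta^6$ & $i,\ j,\ i$ & $\{\zeta^3,\zeta^6\}$ & $0$\\
$\zeta^6$ & $\zeta^2,\ \zeta^3,\ \zeta^5$ & $j,\ i,\ j+1$ & $\{\zeta^2,\zeta^5\}$ & $1$
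\end{tabular}
\medskip
\caption{The forms of $\C$ on the lines of $K$.}\label{tab:forms}
\end{table}

In every row the four restrictions are distinct, and they are precisely the four functions $\varphi:U_a\setminus\{0\}\to\F_2$ with $\sum_{u\in A_a}\varphi(u)=\varepsilon_a$. Moreover $|A_a|\ge2$ for all $a$.

\begin{definition}
Let $X$ be a line over $L(\sigma,a)$ disjoint from $W$, or a plane of $\B(L(\sigma,a))$, and let $\varphi$ be its $\sigma$-profile. Put
\[
E_{\sigma,a}(X)=\sum_{u\in A_a}\varphi(u).
\]
For an $\F_2$-linear map $h:K\to K$ put
\[
Q_h(u)=\Tr\bigl(u\,h(u)\bigr),\qquad \Gamma_\sigma(h)=\{(p_\sigma(u),h(u)/\sigma):u\in K\}.
\]
Finally let
\[
\G_\sigma=\{\Gamma_\sigma(h):Q_h\in\C\},\qquad
\B_{\sigma,a}=\{B\in\B(L(\sigma,a)):E_{\sigma,a}(B)\ne\varepsilon_a\}.
\]
\end{definition}

The $\Gamma_\sigma(h)$ are all the planes over $\pi_\sigma$, and they are disjoint from $W$. The linear map $h\mapsto Q_h$ is onto the space of quadratic forms, since every bilinear form on $K$ can be written as $\Tr(u\,h(v))$. So its fibres have $2^{9-6}=8$ elements, and $|\G_\sigma|=32$.

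\begin{lemma}\label{lem:G}
Let $\ell$ be a line over $L(\sigma,a)$ disjoint from $W$. If $E_{\sigma,a}(\ell)=\varepsilon_a$, then $\ell$ lies in exactly one plane of $\G_\sigma$. Otherwise it lies in none. Consequently $\ell$ lies in exactly one plane of $\G_\sigma\cup\B_{\sigma,a}$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the $\sigma$-profile of $\ell$, and choose $h_0$ with $\ell\le\Gamma_\sigma(h_0)$. Then $Q_{h_0}$ agrees with $\varphi$ on $U_a\setminus\{0\}$. The eight maps $h$ with $\ell\le\Gamma_\sigma(h)$ are $h(u)=h_0(u)+\Tr(au)\,z$, $z\in K$, and
\[
Q_h(u)=Q_{h_0}(u)+\Tr(au)\Tr(zu).
\]
These eight forms are distinct, because $K\setminus U_a$ spans $K$. Every function on the three points of $U_a$ is the restriction of exactly $2^{6-3}=8$ quadratic forms. So the $Q_h$ are all the forms which extend $\varphi$. Hence the number of planes of $\G_\sigma$ through $\ell$ is the number of forms in $\C$ which extend $\varphi$, and the first claim follows from Table~\ref{tab:forms}.

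The only plane of $\B(L(\sigma,a))$ through $\ell$ has the same profile as $\ell$. So it belongs to $\B_{\sigma,a}$ iff $E_{\sigma,a}(\ell)\ne\varepsilon_a$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $L=L(\sigma,a)$, and let $\ell$ be a line with $\ell\cap W=w(L)$ and $\bar\ell\le L$. Then $\ell$ lies in exactly two planes of $\B_{\sigma,a}$. Moreover $|\B_{\sigma,a}|=8$.
\end{lemma}
\begin{proof}
We regard $E_{\sigma,a}$ as a linear form on the $16$ maps $f:L\to K/\langle w(L)\rangle$. Let $\bar\ell$ be the point $p_\sigma(u)$. By Lemma~\ref{lem:label}(b), the four planes of $\B(L)$ through $\ell$ form a coset of $\{f:f(p_\sigma(u))=0\}$. So both claims follow if $E_{\sigma,a}$ does not vanish on this subspace.

Let $U_a=\{0,u,v,u+v\}$. A map $f$ in the subspace takes the same value $z+\langle w(L)\rangle$ at $p_\sigma(v)$ and at $p_\sigma(u+v)$, and $z\in K$ is arbitrary. Then $E_{\sigma,a}(f)=\Tr(\sigma rz)$, where $r$ is the sum of the elements of $A_a\setminus\{u\}$. Since $|A_a|\ge2$, this set is a nonempty subset of $\{v,u+v\}$. Thus $r\ne0$, and $E_{\sigma,a}(f)=1$ for a suitable $z$.
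\end{proof}

A line of $\bar V$ through $s_0$ lies in three of the planes $\pi_\sigma$, so a line over it has three profiles. The forms \eqref{eq:C} are chosen such that two of the three resulting equations have the same left side.

\begin{lemma}\label{lem:three}
Let $z\in K^*$, and let $\ell$ be a line disjoint from $W$ over
\[
\langle s_0,(0,z)\rangle=L(\zeta/z,\zeta)=L(\zeta^2/z,\zeta^2)=L(\zeta^4/z,\zeta^4).
\]
For $a\in\{\zeta,\zeta^2,\zeta^4\}$ let $\varphi_a$ be the $(a/z)$-profile of $\ell$.
\begin{enumerate}[label=(\alph*)]
\item $E_{\zeta/z,\zeta}(\ell)=E_{\zeta^4/z,\zeta^4}(\ell)$. Hence $\ell$ lies in exactly one plane of $\G_{\zeta/z}\cup\G_{\zeta^4/z}$.
\item $E_{\zeta^2/z,\zeta^2}(\ell)=\varphi_\zeta(\zeta)+\varphi_\zeta(\zeta^3)=\varphi_{\zeta^4}(1)+\varphi_{\zeta^4}(\zeta^4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\ell=\langle(s_0,zx),((0,z),zy)\rangle$ with $x,y\in K$. The map $p_{a/z}$ sends $1$, $a$, $1+a$ to $s_0$, $(0,z)$, $s_0+(0,z)$. Since $a+a^2+a^4=0$, we get
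\[
\varphi_a(1)=\Tr(ax),\qquad \varphi_a(a)=\Tr(a^2y),\qquad \varphi_a(1+a)=\Tr\bigl(a^4(x+y)\bigr),
\]
and therefore
\begin{align}
\varphi_a(1)+\varphi_a(a)&=\Tr(ax+a^2y),\label{eq:1}\\
\varphi_a(1)+\varphi_a(1+a)&=\Tr(a^2x+a^4y),\label{eq:2}\\
\varphi_a(a)+\varphi_a(1+a)&=\Tr(a^4x+ay).\label{eq:3}
\end{align}

(a) We have $A_\zeta=\{1,1+\zeta\}$ and $A_{\zeta^4}=\{\zeta^4,1+\zeta^4\}$. By \eqref{eq:2} for $a=\zeta$ and \eqref{eq:3} for $a=\zeta^4$, both sides equal $\Tr(\zeta^2x+\zeta^4y)$. As $\varepsilon_\zeta=0$ and $\varepsilon_{\zeta^4}=1$, the second statement follows from Lemma~\ref{lem:G}.

(b) We have $A_{\zeta^2}=\{1,1+\zeta^2\}$. By \eqref{eq:2} for $a=\zeta^2$, \eqref{eq:3} for $a=\zeta$ and \eqref{eq:1} for $a=\zeta^4$, all three expressions equal $\Tr(\zeta^4x+\zeta y)$.
\end{proof}

Let $I=\{1,\zeta^2,\zeta^3,\zeta^5,\zeta^6\}$. This set consists of $\zeta^2$ and the four elements of trace $1$. By Lemma~\ref{lem:par}(a), each of the $35$ lines of $\bar V$ equals $L(\sigma,a)$ for exactly one pair $(\sigma,a)\in K^*\times I$.

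\begin{proposition}\label{prop:D0}
Let $\D_0$ be the multiset consisting of
\begin{enumerate}[label=(\roman*)]
\item the $256$ planes of a Gabidulin family $\M$ on $(V,S)$;
\item the $7\cdot32=224$ planes of the sets $\G_\sigma$, $\sigma\in K^*$;
\item the $35\cdot8=280$ planes of the sets $\B_{\sigma,a}$, $(\sigma,a)\in K^*\times I$;
\item two copies of $W$.
\end{enumerate}
Then $\D_0$ is a $2$-$(7,3,2)_2$ multidesign, and $W$ is its only repeated block.
\end{proposition}
\begin{proof}
The planes in (i) are disjoint from $S$. Those in (ii) meet $S$, as they lie over planes through $s_0$, but they are disjoint from $W$. Those in (iii) meet $W$ in a point. Different sets within (ii) or within (iii) lie over different subspaces of $\bar V$. So only $W$ is repeated. Now let $\ell$ be a line of $V$.

\emph{Case $\ell\le W$.} Then $\ell$ lies in the two copies of $W$ and in no other block.

\emph{Case $\ell\cap W$ is a point.} Only blocks of type (iii) can contain $\ell$. By Lemma~\ref{lem:label}(b) they all lie over one line $L(\sigma,a)$ with $a\in I$, and by Lemma~\ref{lem:B} there are exactly two of them.

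\emph{Case $\ell\cap W=0$ and $s_0\notin\bar\ell$.} Then $\ell$ is disjoint from $S$, so it lies in exactly one plane of $\M$. We have $\bar\ell=L(\sigma,a)$ for a unique pair $(\sigma,a)$, and $a\in I$. Any further block through $\ell$ belongs to $\G_\sigma\cup\B_{\sigma,a}$, and by Lemma~\ref{lem:G} there is exactly one.

\emph{Case $\ell\cap W=0$ and $\bar\ell=\langle s_0,(0,z)\rangle$.} Then $\ell$ meets $S$, so it lies in no plane of $\M$. The blocks through $\ell$ belong to $\G_{\zeta/z}\cup\G_{\zeta^4/z}$ or to $\G_{\zeta^2/z}\cup\B_{\zeta^2/z,\zeta^2}$. The first set contains exactly one of them by Lemma~\ref{lem:three}(a), and the second one by Lemma~\ref{lem:G}.
\end{proof}

\section{\texorpdfstring{A simple $2$-$(7,3,2)_2$ design}{A simple 2-(7,3,2)2 design}}\label{sec:simple}

We use the following standard facts, see \cite{Tay92}. A nondegenerate quadratic form on $\F_2^6$ which has a totally singular plane has exactly $30$ such planes, its \emph{generators}. They fall into two classes of size $15$. Two distinct generators belong to the same class iff they meet in exactly one point. Every totally singular line lies in exactly one generator of each class. So the two classes cover the same lines, each once, and in a multidesign containing one class we may replace it by the other.

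Consider the quadratic form
\[
Q^*=(1,\ 0,\ 1,\ 1,\ 0,\ 1,\ 0)
\]
on $K$. For $a=1,\zeta^2,\zeta^3,\zeta^5,\zeta^6$ the sum of its values on $A_a$ is $1,1,1,1,0$, respectively. Thus
\begin{equation}\label{eq:star}
\sum_{u\in A_a}Q^*(u)\ne\varepsilon_a\quad\text{for all }a\in I,\qquad\text{and}\qquad
Q^*(\zeta)+Q^*(\zeta^3)=Q^*(1)+Q^*(\zeta^4)=1 .
\end{equation}
In particular $Q^*\notin\C$. On the hyperplane $H=\pi_1\oplus W$ define
\[
\Phi(p_1(u),x)=\Tr(ux)+Q^*(u),\qquad u,x\in K .
\]
This is a quadratic form which vanishes on $W$. Its polar form takes the value $\Tr(uz)$ on the pair of vectors $(p_1(u),x)$ and $(0,z)$, so it is nondegenerate. Let $\mathcal K^+$ be the class of generators of $\Phi$ which contains $W$, and let $\mathcal K^-$ be the other class.

\begin{lemma}\label{lem:trade}
Every plane of $\mathcal K^+$ is a block of $\D_0$, and no plane of $\mathcal K^-$ is.
\end{lemma}
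\begin{proof}
Let $W\ne B\in\mathcal K^+$. Then $B\cap W$ is a point $(0,z)$, so $\bar B$ is a line. All vectors of $B$ are orthogonal to $(0,z)$, which gives $\bar B=p_1(U_z)=L(1,z)$. This line has label $z$, so $B\in\B(L(1,z))$. As $\Phi$ vanishes on $B$, the $1$-profile of $B$ is the restriction of $Q^*$ to $U_z\setminus\{0\}$.

If $z\in I$, then $B\in\B_{1,z}$ by \eqref{eq:star}. Otherwise $z\in\{\zeta,\zeta^4\}$, and $\bar B=\langle s_0,(0,z)\rangle$. Apply Lemma~\ref{lem:three}(b) to a line of $B$ disjoint from $W$. The function $\varphi_z$ in that lemma is the $1$-profile of $B$. So \eqref{eq:star} gives $E_{\zeta^2/z,\zeta^2}(B)=1\ne\varepsilon_{\zeta^2}$, that is, $B\in\B_{\zeta^2/z,\zeta^2}$. In both cases $B$ is a block.

A plane of $\mathcal K^-$ meets $W$ in a line or is disjoint from $W$. No block of $\D_0$ meets $W$ in exactly a line. A generator disjoint from $W$ has the form $\Gamma_1(h)$ with $Q_h=Q^*\notin\C$, whereas the blocks of $\D_0$ over $\pi_1$ are the planes of $\G_1$.
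\end{proof}

\begin{theorem}\label{thm:main}
There is a simple $2$-$(7,3,2)_2$ design.
\end{theorem}
\begin{proof}
Remove one copy of each plane of $\mathcal K^+$ from $\D_0$ and add the planes of $\mathcal K^-$. This is possible by Lemma~\ref{lem:trade}, and every line is still covered exactly twice by Proposition~\ref{prop:D0}. The plane $W$ now occurs once, and the $15$ new planes were not blocks before. So no block is repeated.
\end{proof}

\begin{corollary}\label{cor:spectrum}
A simple $2$-$(7,3,\lambda)_2$ design exists for every $\lambda$ with $2\le\lambda\le29$. A $2$-$(7,3,\lambda)_2$ multidesign exists for every $\lambda\ge2$.
\end{corollary}
\begin{proof}
Simple designs with $3\le\lambda\le15$ are known \cite{BKW18}, and $\lambda=2$ is Theorem~\ref{thm:main}. Their supplementary designs have the indices $16,\dots,29$. Every $\lambda\ge2$ is a sum of terms $2$ and $3$.
\end{proof}

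Theorem~\ref{thm:main} also determines a subspace packing number in the sense of \cite{EKOO20}. The largest set of planes of $\PG(6,2)$ which covers every line at most twice has exactly $2\cdot2667/7=762$ elements.

\section{Conclusion and open problems}\label{sec:open}

For $q=2$ the existence problem for $2$-$(7,3,\lambda)_q$ designs is now reduced to the $q$-analog of the Fano plane itself. Any proof of its non-existence has to use an argument which already fails for $\lambda=2$.

\begin{problem}
How many pairwise disjoint $2$-$(7,3,2)_2$ designs are there? If there were $15$, the remaining planes would form a $q$-analog of the Fano plane.
\end{problem}

Our binary construction has index $q$ instead of $q^2$. It depends on the labelling of Lemma~\ref{lem:par}, and we have no substitute for it over larger fields.

\begin{problem}
Are there $2$-$(7,3,\lambda)_q$ designs with $\lambda=o(q^2)$ for infinitely many $q$? Can the multidesigns of Theorem~\ref{thm:general} be replaced by simple designs for $q^2\le\lambda\le q^4+q^3+q+1$?
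\end{problem}

\appendix
\section{The blocks in closed form}\label{app:blocks}

The proofs above do not depend on this appendix. It is meant for readers who wish to generate the design. Write $V=\F_2\times K\times K$. For $\sigma\in K^*$ and $b,c,d\in K$ let
\[
\gamma(u)=\gamma_{\sigma,b,c,d}(u)=\Bigl(\Tr u,\ \frac{u+\Tr u}{\sigma},\ \frac{b^2u+(c+d^2)u^2+du^4}{\sigma}\Bigr).
\]
As $d$ runs through $K$, the planes $\gamma(K)$ are the eight planes $\Gamma_\sigma(h)$ with $Q_h(u)=\Tr(bu+cu^3)$. The form $Q^*$ corresponds to $(b,c)=(\zeta^2,1)$. The multidesign $\D_0$ consists of two copies of $W$, a Gabidulin family on $(V,S)$ with $S=\F_2\times0\times K$, and the following planes, where $\sigma\in K^*$ and $d\in K$ are arbitrary.
\begin{enumerate}[label=(\alph*)]
\item The $224$ planes $\gamma(K)$ with $(b,c)\in\{(1,\zeta^3),\ (1,0),\ (\zeta^2,\zeta^4),\ (\zeta^2,\zeta^6)\}$.
\item The $280$ planes $\gamma(U_a)+\langle(0,0,a/\sigma)\rangle$ with $a\in I$ and $(b,c)\in\{(\zeta^2,1),\ (\zeta^2,\zeta),\ (1,\zeta^2),\ (1,\zeta^5)\}$. Each of them arises for four values of $d$ and is taken once.
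\end{enumerate}
The forms in (b) are the forms $Q^*+Q+Q'$ with $Q,Q'\in\C$. By \eqref{eq:star}, their restrictions to $U_a$, $a\in I$, are the four profiles occurring in $\B_{\sigma,a}$.

To obtain the simple design, put $\sigma=1$ and $(b,c)=(\zeta^2,1)$. Remove one copy of $W$ and the $14$ planes $\gamma(U_a)+\langle(0,0,a)\rangle$, $a\in K^*$. Add the $8$ planes $\gamma(K)$ and the $7$ planes $\langle\gamma(u)\rangle+(0\times0\times U_u)$, $u\in K^*$, which do not depend on $d$.

\begin{thebibliography}{99}

\bibitem{Alpha26}
\emph{At most twenty-two alpha-points in a binary $q$-Fano plane}, preprint, arXiv:2612.20612.

\bibitem{STS26}
\emph{Existence of $q$-analogs of Steiner triple systems}, preprint, arXiv:2612.48301.

\bibitem{Beu74}
A.~Beutelspacher, \emph{On parallelisms in finite projective spaces}, Geom. Dedicata \textbf{3} (1974), 35--40.

\bibitem{BEOVW16}
M.~Braun, T.~Etzion, P.~R.~J. \"Osterg{\aa}rd, A.~Vardy and A.~Wassermann, \emph{Existence of $q$-analogs of Steiner systems}, Forum Math. Pi \textbf{4} (2016), e7.

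\bibitem{BKL05}
M.~Braun, A.~Kerber and R.~Laue, \emph{Systematic construction of $q$-analogs of $t$-$(v,k,\lambda)$-designs}, Des. Codes Cryptogr. \textbf{34} (2005), 55--70.

\bibitem{BKN16}
M.~Braun, M.~Kiermaier and A.~Naki\'c, \emph{On the automorphism group of a binary $q$-analog of the Fano plane}, European J. Combin. \textbf{51} (2016), 443--457.

\bibitem{BKW18}
M.~Braun, M.~Kiermaier and A.~Wassermann, \emph{$q$-Analogs of designs: subspace designs}, in: Network Coding and Subspace Designs, Springer, Cham, 2018, 171--211.

\bibitem{Con10}
G.~M. Conwell, \emph{The $3$-space $\PG(3,2)$ and its group}, Ann. of Math. (2) \textbf{11} (1910), 60--76.

\bibitem{Del78}
P.~Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A \textbf{25} (1978), 226--241.

\bibitem{Den72}
R.~H.~F. Denniston, \emph{Some packings of projective spaces}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) \textbf{52} (1972), 36--40.

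\bibitem{Etz14}
T.~Etzion, \emph{Covering of subspaces by subspaces}, Des. Codes Cryptogr. \textbf{72} (2014), 405--421.

\bibitem{EKOO20}
T.~Etzion, S.~Kurz, K.~Otal and F.~\"Ozbudak, \emph{Subspace packings: constructions and bounds}, Des. Codes Cryptogr. \textbf{88} (2020), 1781--1810.

\bibitem{ES13}
T.~Etzion and N.~Silberstein, \emph{Codes and designs related to lifted MRD codes}, IEEE Trans. Inform. Theory \textbf{59} (2013), 1004--1017.

\bibitem{Gab85}
E.~M. Gabidulin, \emph{Theory of codes with maximum rank distance}, Problems Inform. Transmission \textbf{21} (1985), 1--12.

\bibitem{HS16}
O.~Heden and P.~A. Sissokho, \emph{On the existence of a $(2,3)$-spread in $V(7,2)$}, Ars Combin. \textbf{124} (2016), 161--164.

\bibitem{HKKW19}
D.~Heinlein, M.~Kiermaier, S.~Kurz and A.~Wassermann, \emph{A subspace code of size $333$ in the setting of a binary $q$-analog of the Fano plane}, Adv. Math. Commun. \textbf{13} (2019), 457--475.

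\bibitem{HK16}
T.~Honold and M.~Kiermaier, \emph{On putative $q$-analogues of the Fano plane and related combinatorial structures}, in: Dynamical Systems, Number Theory and Applications, World Scientific, 2016, 141--175.

\bibitem{HKK15}
T.~Honold, M.~Kiermaier and S.~Kurz, \emph{Optimal binary subspace codes of length $6$, constant dimension $3$ and minimum subspace distance $4$}, Contemp. Math. \textbf{632} (2015), 157--176.

\bibitem{KSS25}
P.~Keevash, A.~Sah and M.~Sawhney, \emph{The existence of subspace designs}, Proc. Lond. Math. Soc. (2025), arXiv:2212.00870.

\bibitem{Kie22}
M.~Kiermaier, \emph{On $\alpha$-points of $q$-analogs of the Fano plane}, Des. Codes Cryptogr. \textbf{90} (2022), 1335--1345.

\bibitem{KKW18}
M.~Kiermaier, S.~Kurz and A.~Wassermann, \emph{The order of the automorphism group of a binary $q$-analog of the Fano plane is at most two}, Des. Codes Cryptogr. \textbf{86} (2018), 239--250.

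\bibitem{Kro17}
D.~S. Krotov, \emph{The minimum volume of subspace trades}, Discrete Math. \textbf{340} (2017), 2723--2731.

\bibitem{Kur26}
S.~Kurz, \emph{Alpha-points of a putative binary $q$-analog of the Fano plane}, preprint, arXiv:2611.30333.

\bibitem{MMY95}
M.~Miyakawa, A.~Munemasa and S.~Yoshiara, \emph{On a class of small $2$-designs over $\mathrm{GF}(q)$}, J. Combin. Des. \textbf{3} (1995), 61--77.

\bibitem{Suz92}
H.~Suzuki, \emph{$2$-designs over $\mathrm{GF}(q)$}, Graphs Combin. \textbf{8} (1992), 381--389.

\bibitem{Tay92}
D.~E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\bibitem{Tho87}
S.~Thomas, \emph{Designs over finite fields}, Geom. Dedicata \textbf{24} (1987), 237--242.

\bibitem{Tho96}
S.~Thomas, \emph{Designs and partial geometries over finite fields}, Geom. Dedicata \textbf{63} (1996), 247--253.

\end{thebibliography}
\end{document}
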